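\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dimH}{\dim_{\mathcal{H}}}

\title[A sharp conditional variational principle]{A Sharp Conditional Variational Principle for Infinite Non-Conformal Iterated Function Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

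\begin{document}

\begin{abstract}
We study the level sets of countably many Birkhoff averages on the attractor of a countable family of planar maps $(x,y)\mapsto(f_d(x),g_d(y))$. Reeve proved a conditional variational principle for their Hausdorff dimension when there are finitely many vertical maps, the horizontal contraction dominates, the cylinders do not overlap and the potentials are bounded on one side. We remove the last three hypotheses and determine exactly how far the first can be relaxed. If the vertical maps are drawn from a countable interval system $\G$, the principle holds up to an explicit error $\gamma(\G)$, and this constant is optimal for every $\G$. For the Gauss system it equals $\frac32-\sqrt2$. It vanishes if and only if $\{g(0):g\in\G\}$ has box dimension zero. Over every other $\G$ there is a system whose Birkhoff spectrum is not Borel measurable.
\end{abstract}

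\maketitle

\section{Introduction}

A countable family $\{S_d\}_{d\in\D}$ of uniform contractions of a compact space assigns a point $\Pi(\omega)$ to each sequence of digits $\omega\in\D^{\N}$. These points make up the attractor $\Lambda$. A basic question is whether the Hausdorff dimension of $\Lambda$, and of its dynamically defined subsets, can be recovered from invariant measures. For conformal maps with the open set condition, Mauldin and Urba\'nski \cite{MU1} showed that $\dimH\Lambda$ is approached by ergodic measures which use finitely many digits.

For non-conformal maps the answer depends on the system. The variational principle holds for the finitely generated carpets of Bedford \cite{Be}, McMullen \cite{Mc}, Lalley and Gatzouras \cite{LG} and Bara\'nski \cite{Ba}. Das and Simmons \cite{DS} showed that it fails for their analogues in $\R^3$, so we work in the plane. For finite diagonal affine systems with overlaps, the dimension has recently been found by B\'ar\'any and David \cite{BD} under weak separation conditions, and by Rapaport \cite{Ra} under assumptions which exclude exact overlaps in each coordinate. Infinite non-conformal systems arise naturally from number expansions.

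\begin{example}\label{ex:intro}
Fix an integer $b\geq2$ and a set $\D\subseteq\N\times\{0,\dots,b-1\}$. The maps
\[(x,y)\mapsto\Big(\frac1{a+x},\frac{y+j}{b}\Big),\qquad(a,j)\in\D,\]
generate the set of pairs for which the $n$th partial quotient of $x$ and the $n$th base $b$ digit of $y$ always form an element of $\D$. One may equally expand both coordinates as continued fractions.
\end{example}

The case $b=2$ is the motivating example of Reeve \cite{R2}, who extended the theory of Lalley and Gatzouras to systems with finitely many rows, each containing countably many maps. His hypotheses exclude the full digit set for $b\geq3$, where neither direction dominates. They also exclude pairs of continued fractions, where there are infinitely many rows.

Our main subject is the dimension of level sets of Birkhoff averages. For interval maps with infinitely many branches this was studied by Iommi and Jordan \cite{IJ} and by Fan, Jordan, Liao and Rams \cite{FJLR}. For finitely generated carpets see \cite{BM,BF,R1}, and for other finite planar affine systems see \cite{BJKR,IKM}. K\"aenm\"aki and Reeve \cite{KR} treated infinite affine systems with typical translations, and the associated thermodynamic formalism was developed further in \cite{KM}. The result closest to ours is the main theorem of \cite{R2}, a conditional variational principle for countably many potentials on the systems just described.

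Here we prove that this principle needs no domination, no separation and no one-sided bound on the potentials. We then allow infinitely many rows. For each interval system $\G$ of vertical maps we compute the largest possible difference between the dimension of a level set and the value predicted by invariant measures. This gives a necessary and sufficient condition on $\G$ for the principle to hold in all systems built over it. When the condition fails, the principle cannot be repaired by changing the functional which is maximised.

\section{Notation and statement of results}

Let $I:=[0,1]$. Logarithms are to base $2$, countable sets may be finite, and $\dimH\emptyset=\sup\emptyset=-\infty$. For a word $w=w_1\cdots w_n$ we write $f_w:=f_{w_1}\circ\cdots\circ f_{w_n}$. The \emph{dyadic intervals of generation $a$} are the $2^a$ intervals $[j2^{-a},(j+1)2^{-a})$ in $I$, with the point $1$ added to the last one.

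\begin{defn}[Interval Systems]
A countable family $\{f_d\}_{d\in\D}$ of $C^1$ maps $I\to I$ with non-vanishing derivatives is \emph{regular} if it satisfies the first two conditions below. It is an \emph{interval system} if it satisfies all three.
\begin{enumerate}
\item[(UCC)] For some $\xi<1$ we have $\sup|f_w'|\leq\xi^n$ for all large $n$ and all $w\in\D^n$.
\item[(TDP)] There are $\rho_n\to0$ with $\sup|f_w'|\leq2^{n\rho_n}\inf|f_w'|$ for all $n$ and all $w\in\D^n$.
\item[(OIC)] The intervals $f_d((0,1))$, $d\in\D$, are pairwise disjoint.
\end{enumerate}
\end{defn}

\begin{defn}[Diagonal Systems]
A \emph{diagonal system} is a countable family of maps $S_d(x,y)=(f_d(x),g_d(y))$, $d\in\D$, for which $\{f_d\}_{d\in\D}$ and $\{g_d\}_{d\in\D}$ are regular. Repetitions and overlaps are allowed. The system lies \emph{over} an interval system $\G$ if $g_d\in\G$ for all $d$. It is a \emph{Lalley--Gatzouras system over $\G$} if, in addition, each row $\{f_d:g_d=g\}$ satisfies (OIC) and $\sup|f_d'|\leq\inf|g_d'|$ for all $d$.
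\end{defn}

The INC systems of \cite{R2} are the Lalley--Gatzouras systems over a finite $\G$. (There (TDP) is stated row by row, but it is used for all compositions, as here.)

Let $\Sigma:=\D^{\N}$, with shift $\sigma$. Write $\omega|n:=\omega_1\cdots\omega_n$ and let $[w]$ be the cylinder of a word $w$. Let $\Pi(\omega)$ be the point in $\bigcap_nS_{\omega|n}(I^2)$. Put $\Lambda:=\Pi(\Sigma)$ and $\Lambda_{\K}:=\Pi(\K^{\N})$ for $\K\subseteq\D$. We denote by $\E^*_\sigma(\Sigma)$ the set of compactly supported ergodic measures. Each of them is carried by $\K^{\N}$ for some finite $\K$. For such a measure let
\[D(\mu):=\inf\{\dimH B: B\text{ is Borel and }\mu(\Pi^{-1}B)=1\}.\]
For Lalley--Gatzouras systems $D(\mu)$ is given by the Ledrappier--Young formula, which is how it is written in \cite{R2}; see also \cite{FH}. We shall not need that formula.

Let $\G$ be an interval system. For integers $0\leq R<\Delta$, let $N(R,\Delta)$ be the number of dyadic intervals of generation $R$ which meet
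\[\bigcup\{g(I):g\in\G,\ |g(I)|\leq2^{-\Delta}\},\]
and let $N(R,\Delta):=1$ if this set is empty. Define
\begin{equation}\label{gamma}
\gamma(\G):=\limsup_{R\to\infty}\ \sup_{\Delta>R}\Big(\frac1R-\frac1\Delta\Big)\log N(R,\Delta)\in[0,1].
\end{equation}

\begin{theorem}\label{attractor}
For every diagonal system over an interval system $\G$,
\[s_*:=\sup\{D(\mu):\mu\in\E^*_\sigma(\Sigma)\}=\sup\{\dimH\Lambda_{\K}:\K\subseteq\D\text{ finite}\}\]
satisfies $s_*\leq\dimH\Lambda\leq s_*+\gamma(\G)$. For every $\G$, the supremum of $\dimH\Lambda-s_*$ over the Lalley--Gatzouras systems over $\G$ equals $\gamma(\G)$.
\end{theorem}

For a Borel function $\varphi:\Sigma\to\R$ let $A_n(\varphi):=n^{-1}\sum_{l<n}\varphi\circ\sigma^l$, and let $\var_n(\varphi)$ be the supremum of the oscillations of $\varphi$ on cylinders of length $n$. We call $\varphi$ a \emph{tempered potential} if $\var_n(A_n(\varphi))\to0$. Such a potential may be unbounded on both sides. However, for some $l$ it is bounded on each cylinder of length $l$, because $\varphi=(n+1)A_{n+1}(\varphi)-nA_n(\varphi)\circ\sigma$.

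Given tempered potentials $(\varphi_k)_{k\in\N}$ and $\alpha\in[-\infty,\infty]^{\N}$, put
\[E_\varphi(\alpha):=\{\omega:A_n(\varphi_k)(\omega)\to\alpha_k\text{ for all }k\},\qquad J_\varphi(\alpha):=\Pi(E_\varphi(\alpha)).\]
Let $B_m(a):=(a-\frac1m,a+\frac1m)$ for $a\in\R$, and let $B_m(\infty):=(m,\infty)$ and $B_m(-\infty):=(-\infty,-m)$. The value predicted by invariant measures is the decreasing limit $\delta(\alpha):=\lim_m\delta_m(\alpha)$, where
\[\delta_m(\alpha):=\sup\Big\{D(\mu):\mu\in\E^*_\sigma(\Sigma),\ \int\varphi_k\,d\mu\in B_m(\alpha_k)\text{ for }k\leq m\Big\}.\]
By \cite[Theorem 2]{R2}, $\dimH J_\varphi(\alpha)=\delta(\alpha)$ for INC systems and potentials bounded on one side.

We record the shape of the $n$th cylinder of $\omega$ by the non-decreasing sequences
\[X_n(\omega):=\lfloor-\log|f_{\omega|n}(I)|\rfloor,\qquad Y_n(\omega):=\lfloor-\log|g_{\omega|n}(I)|\rfloor.\]
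Call $\omega$ \emph{tame} if $X_{n+1}/X_n\to1$ or $Y_{n+1}/Y_n\to1$. Our main result is the following.

\begin{theorem}\label{main}
Take any diagonal system, any tempered potentials $(\varphi_k)_{k\in\N}$ and any $\alpha\in[-\infty,\infty]^{\N}$.
\begin{enumerate}[(i)]
\item We have $\dimH\Pi(\{\omega\in E_\varphi(\alpha):\omega\text{ is tame}\})=\delta(\alpha)$.
\item If the system lies over an interval system $\G$, then
\[\delta(\alpha)\leq\dimH J_\varphi(\alpha)\leq\delta(\alpha)+\gamma(\G).\]
\end{enumerate}
\end{theorem}

By (UCC) and (TDP) there are $c>0$ and positive integers $\kappa_n=o(n)$ such that $X_n,Y_n\geq cn$ on $\Sigma$ for all large $n$, and
\begin{equation}\label{distortion}
2^{-X_n-\kappa_n}\leq|f_{\omega|n}'|\leq2^{-X_n+\kappa_n},\qquad2^{-Y_n-\kappa_n}\leq|g_{\omega|n}'|\leq2^{-Y_n+\kappa_n}.
\end{equation}
In particular,
\begin{equation}\label{step}
Y_{n+1}-Y_n\leq\kappa_n-\log|g_{\omega_{n+1}}(I)|.
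\end{equation}

\begin{cor}\label{exact}
For any diagonal system, $\dimH J_\varphi(\alpha)=\delta(\alpha)$ in each of the following cases.
\begin{enumerate}[(i)]
\item $\inf_d|g_d(I)|>0$. This holds whenever there are finitely many distinct vertical maps.
\item For some $k$ with $\alpha_k\in\R$ and some $C$, we have $-\log|g_{\omega_1}(I)|\leq C(1+|\varphi_k(\omega)|)$ on $\Sigma$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (ii) we have $\varphi_k(\sigma^n\omega)=o(n)$ for $\omega\in E_\varphi(\alpha)$. So in both cases \eqref{step} shows that every $\omega\in E_\varphi(\alpha)$ is tame.
\end{proof}

Both bounds in Theorem \ref{main}(ii) are attained, for every $\G$. The set of levels at which the upper bound is attained can be very irregular.

\begin{theorem}\label{sharp}
Let $\G$ be an interval system with $\gamma:=\gamma(\G)>0$, and let $\Gamma\subseteq\{0,1\}^{\N}$ be a dense analytic set. There exist a Lalley--Gatzouras system over $\G$, non-negative potentials $(\varphi_k)$ depending only on the first digit, and a continuous map $\tau\mapsto\alpha(\tau)$ from $\{0,1\}^{\N}$ to $[0,\infty]^{\N}$, such that for all $\tau$,
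\[\delta(\alpha(\tau))=1-\gamma,\qquad\dimH J_\varphi(\alpha(\tau))=\begin{cases}1&\text{if }\tau\in\Gamma,\\1-\gamma&\text{if }\tau\notin\Gamma.\end{cases}\]
Each row of this system consists of finitely many affine maps.
\end{theorem}

\begin{cor}\label{dichotomy}
For an interval system $\G$ the following are equivalent.
\begin{enumerate}[(a)]
\item The set $\{g(0):g\in\G\}$ has upper box dimension zero.
\item $\gamma(\G)=0$.
\item $\dimH J_\varphi(\alpha)=\delta(\alpha)$ for all diagonal systems over $\G$, all tempered potentials and all $\alpha$.
\item The function $\alpha\mapsto\dimH J_\varphi(\alpha)$ is Borel for all Lalley--Gatzouras systems over $\G$ and all tempered potentials.
\end{enumerate}
\end{cor}

\begin{proof}
Let $N(R)$ count the dyadic intervals of generation $R$ which meet $\{g(0):g\in\G\}$. Since $N(R,\Delta)\leq3N(R)$, (a) implies (b). Assume (b), and let $n(\Delta)$ count the $g\in\G$ with $2^{-\Delta-1}<|g(I)|\leq2^{-\Delta}$. Comparing lengths and using (OIC) gives $n(\Delta)\leq2^{\Delta+1-R}N(R,\Delta)$. With $R=\lfloor(1-\eta)\Delta\rfloor$ this yields $n(\Delta)\leq2^{\eta\Delta+o(\Delta)}$, for every $\eta\in(0,1)$. Hence
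\[N(R)\leq N(R,2R)+\sum_{\Delta<2R}n(\Delta)\leq2^{o(R)},\]
which is (a).

Theorem \ref{main} shows that (b) implies (c). Each set $\{\alpha:\delta_m(\alpha)>s\}$ is open for the product topology in which $\pm\infty$ are isolated points of each factor. This topology has the usual Borel sets, so (c) implies (d). Finally, Theorem \ref{sharp} with a non-Borel $\Gamma$ shows that (d) implies (b).
\end{proof}

The proof that $\delta$ is Borel uses no property of $D$ or of $\E_\sigma^*(\Sigma)$. So when $\gamma(\G)>0$, no other choice of functional or of class of measures in the definition of $\delta$ gives a formula valid for all systems over $\G$. One case is left open: if the vertical maps both overlap and contract arbitrarily strongly, our results need not bound the non-tame part of a level set.

\begin{example}
Corollary \ref{exact}(i) applies to the maps displayed in Example \ref{ex:intro}, for every $b$ and every $\D$. It still applies if the maps $(y+j)/b$ are replaced by any finite family of overlapping contracting similarities of $I$. After exchanging the coordinates, it also applies to all the signed L\"uroth systems of \cite{GKKS}. The maps $y\mapsto2^{-k}(1+y)$, $k\in\N$, form an infinite system satisfying the conditions of Corollary \ref{dichotomy}.
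\end{example}

\begin{example}[The Gauss System]
Let $\G=\{y\mapsto1/(a+y):a\in\N\}$. The intervals $g(I)$ of length at most $2^{-\Delta}$ fill an interval of length comparable to $2^{-\Delta/2}$. Thus $\log N(R,\Delta)=\max\{R-\Delta/2,0\}+O(1)$, and with $r=R/\Delta$ we find
\[\gamma(\G)=\max_{1/2\leq r\leq1}(1-r)\Big(1-\frac1{2r}\Big)=\frac32-\sqrt2.\]
By Corollary \ref{exact}(ii), the error disappears if one of the constraints prescribes a finite geometric or arithmetic mean for the partial quotients of $y$. This covers pairs of continued fractions with an arbitrary set $\D\subseteq\N^2$ of digit pairs.
\end{example}

The upper bounds in Theorem \ref{main} are proved in Sections \ref{sec:info} and \ref{sec:upper}. We start from a Frostman measure on the level set and find times at which it gives small mass to rectangles shaped like cylinders. In the dominated case we take times at which a vertical entropy ratio is close to its upper limit. This is the idea behind the good times of \cite{R2}, and it goes back to \cite{Mc,LG}. The additional work concerns scales which fall inside a single very small digit, and times at which the dominant direction changes. From the good times we extract finite weighted families of words, which play the role of the approximating subsystems of \cite{FJS,BD}. In Section \ref{sec:lower} we concatenate such families, in the manner of Gelfert and Rams \cite{GR}, to obtain the lower bound.

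Theorem \ref{sharp} and the second part of Theorem \ref{attractor} are proved in Section \ref{sec:sharp}. The construction interleaves the scales of the two coordinates, as in the classical products of excess dimension \cite{BeM}. The influence of the positions of the first-level cylinders on the box dimension of infinite conformal attractors was found in \cite{MU2}.

\section{Preliminary lemmas for the upper bound}\label{sec:info}

In this section $\mu$ is any Borel probability measure on $\Sigma$, and $\nu:=\mu\circ\Pi^{-1}$. For integers $a,b\geq0$ let $Q_{a,b}$ be the rectangle containing $\Pi(\omega)$ whose horizontal and vertical sides are dyadic intervals of generations $a$ and $b$. Put
\[H(a,b):=-\log\nu(Q_{a,b}).\]
We suppress the dependence on $\omega$. This function is almost surely finite, it is non-decreasing in each variable, and $H(0,0)=0$. The letter $T$ always denotes an integer.

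\subsection{Information Lemmas}
We begin with pointwise forms of two standard entropy inequalities.

\begin{lemma}\label{info}
For almost every $\omega$, every $\eps>0$ and all large $T$, the following hold whenever $a\leq a'\leq T$ and $b\leq b'\leq T$:
\begin{align}
H(a',b')+H(a,b)&\leq H(a',b)+H(a,b')+\eps T,\label{submod}\\
H(a',b')-H(a,b)&\leq(a'-a)+(b'-b)+\eps T.\label{lip}
\end{align}
\end{lemma}

\begin{proof}
If \eqref{submod} fails, then $\nu(Q_{a',b'})<2^{-\eps T}\nu(Q_{a',b})\nu(Q_{a,b'})/\nu(Q_{a,b})$. If \eqref{lip} fails, then $\nu(Q_{a',b'})<2^{-\eps T}2^{a-a'+b-b'}\nu(Q_{a,b})$. Each right hand side, summed over the rectangles $Q_{a',b'}$ inside a given $Q_{a,b}$, gives $2^{-\eps T}\nu(Q_{a,b})$. So each failure has probability at most $2^{-\eps T}$. There are at most $(T+1)^4$ choices of indices, and the Borel--Cantelli lemma applies.
\end{proof}

Given $\omega$ and a large $T$, there is a unique $n$ with $Y_n\leq T<Y_{n+1}$. We write
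\begin{equation}\label{tt}
t:=Y_n,\qquad t':=Y_{n+1},\qquad\lambda:=\frac{T-t}{t'-t},\qquad\text{so that }T=(1-\lambda)t+\lambda t'.
\end{equation}
Note that $n\leq T/c$ and $\kappa_n=o(T)$. For $\gamma\geq0$, we say that $\omega$ has \emph{defect at most $\gamma$} if for every $\eps>0$, all large $T$ and all $a\leq T$,
\begin{equation}\label{defect}
(1-\lambda)\big(H(a,T)-H(a,t)\big)\leq(\gamma+\eps)T.
\end{equation}
Since $H(a,T)\leq H(a,t')$, this implies
\begin{equation}\label{interp}
H(a,T)\leq(1-\lambda)H(a,t)+\lambda H(a,t')+(\gamma+\eps)T.
\end{equation}

\begin{lemma}\label{jump}
Almost every $\omega$ with $Y_{n+1}/Y_n\to1$ has defect at most $0$. If the system lies over an interval system $\G$, then almost every $\omega$ has defect at most $\gamma(\G)$.
\end{lemma}

\begin{proof}
By \eqref{submod} it is enough to check \eqref{defect} for $a=0$. Put $h:=H(0,T)-H(0,t)$, $R:=T-t$ and $\Delta:=t'-t$, so that $\lambda=R/\Delta$. By \eqref{lip}, $h\leq R+\eps T$ for large $T$. If $Y_{n+1}/Y_n\to1$ then $R=o(T)$, which proves the first claim.

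For the second claim, fix for the moment integers $T$, $n\leq T/c$, $t\leq T$ and $\Delta'$ with $R=T-t<\Delta'\leq T^2$. Consider the event
\[\Omega:=\{\omega:Y_n=t,\ |g_{\omega_{n+1}}(I)|\leq2^{-\Delta'}\}.\]
Distinct sequences $(g_{\omega_1},\dots,g_{\omega_n})\in\G^n$ give intervals $g_{\omega|n}(I)$ with disjoint interiors. On $\Omega$ these intervals are longer than $2^{-t-1}$, so a dyadic interval $Q$ of generation $t$ meets at most three of them. By \eqref{distortion}, each corresponding map sends a dyadic interval of generation $R$ to an interval of length at most $2^{\kappa_n-T}$. Hence the vertical coordinates of $\Pi(\Omega)$ which lie in $Q$ are contained in at most $2^{\kappa_n+4}N(R,\Delta')$ dyadic intervals of generation $T$. It follows that
\begin{equation}\label{hbound}
h\leq\log N(R,\Delta')+\kappa_n+4+\eps T
\end{equation}
on $\Omega$, apart from a set of measure at most $2^{-\eps T}$. For each $T$ there are $O(T^4)$ such events. So, almost surely, \eqref{hbound} holds for all large $T$ and every such event containing $\omega$.

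Now let $n$ and $t$ be given by \eqref{tt}. If $\Delta-\kappa_n\leq R$, then
\[(1-\lambda)h\leq\kappa_nR/\Delta+\eps T\leq\kappa_n+\eps T.\]
Otherwise put $\Delta':=\min\{\Delta-\kappa_n,T^2\}>R$. By \eqref{step} we have $\omega\in\Omega$, so \eqref{hbound} applies. By \eqref{gamma} there is a constant $C$, depending only on $\G$ and $\eps$, with $(1-R/\Delta')\log N(R,\Delta')\leq(\gamma(\G)+\eps)R+C$. Also $\log N(R,\Delta')\leq R$, and $R^2(1/\Delta'-1/\Delta)\leq\kappa_n$ for either value of $\Delta'$. Therefore
\[(1-\lambda)\log N(R,\Delta')\leq(\gamma(\G)+\eps)R+C+\kappa_n.\]
In both cases $(1-\lambda)h\leq(\gamma(\G)+2\eps)T+o(T)$.
\end{proof}

\subsection{Finding Good Times}
For real numbers $u,v$ we consider the inequality
\begin{equation}\label{rich}
H(X_n,Y_n)\geq uY_n+vX_n.
\end{equation}

\begin{prop}\label{times}
Suppose that $\omega$ satisfies the conclusion of Lemma \ref{info}, has defect at most $\gamma$, and has $\liminf_TH(T,T)/T\geq s$. Let $s'<s-\gamma$. Then there is a rational $u$ such that, with $v:=s'-u$, one of the following holds.
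\begin{enumerate}[(A)]
\item For infinitely many $n$ we have \eqref{rich}, $X_n\geq Y_n$ and $H(0,Y_n)\geq uY_n$.
\item For infinitely many $n$ we have \eqref{rich}, $X_n\leq Y_n$ and $H(X_n,0)\geq vX_n$.
\item Inequality \eqref{rich} holds for infinitely many $n$ with $X_n\geq Y_n$, and for infinitely many $n$ with $X_n\leq Y_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\eta:=s-\gamma-s'>0$.

\emph{Case 1: $X_n\geq Y_n$ for all large $n$.} Let $u^*:=\limsup_nH(0,Y_n)/Y_n$, which is finite by \eqref{lip}. Choose a rational $u\in(u^*-\eta,u^*)$. Then $v<s-\gamma-u^*-4\eps$ for some $\eps>0$. By \eqref{interp}, $H(0,T)\leq(u^*+\gamma+2\eps)T$ for all large $T$. There are arbitrarily large $n$ with $H(0,Y_n)\geq uY_n$. For these, \eqref{submod} with $T=X_n$ gives
\[H(T,Y_n)\geq H(0,Y_n)+H(T,T)-H(0,T)-\eps T\geq uY_n+(s-\gamma-u^*-4\eps)T.\]
So (A) holds.

\emph{Case 2: $X_n<Y_n$ for all large $n$.} Let $v_*:=\liminf_nH(X_n,0)/X_n$, which is again finite. Choose a rational $u$ with $v\in(v_*-\eta,v_*)$. Then $u+v_*+\gamma+4\eps<s$ for some $\eps>0$, and $H(X_n,0)\geq vX_n$ for all large $n$. Suppose that (B) fails. Then for all large $j$,
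\[H(X_j,Y_j)\leq uY_j+H(X_j,0).\]
Take a large $l$ for which $T:=X_l$ satisfies $H(T,0)\leq(v_*+\eps)T$, and let $n$ be as in \eqref{tt}. Since $Y_l>T$ we have $n+1\leq l$, and so $X_n\leq X_{n+1}\leq T$. For $j\in\{n,n+1\}$, we apply \eqref{submod} with $T+Y_j$ in place of $T$ to get
\[H(T,Y_j)\leq H(T,0)+H(X_j,Y_j)-H(X_j,0)+\eps(T+Y_j)\leq(v_*+2\eps)T+(u+\eps)Y_j.\]
Now \eqref{interp} with $a=T$ gives $H(T,T)\leq(u+v_*+\gamma+4\eps)T$. As $T$ can be arbitrarily large, this is a contradiction.

\emph{Case 3: neither of the above.} Then there are infinitely many $n$ with
\[t:=Y_n\ \leq\ T:=X_n\ \leq\ T':=X_{n+1}\ <\ t':=Y_{n+1}.\]
Let $\eps:=\eta/3$, take a large such $n$, and put
\[h:=H(T,T)-H(T,t),\qquad u_n:=\min\Big\{1,\frac h{t'-t}\Big\}\in[0,1].\]
We have $u_n(T-t)=\min\{T-t,\lambda h\}$. So \eqref{lip} and \eqref{defect} give
\[h-u_n(T-t)\leq(\gamma+\eps)T,\qquad u_n(t'-T')\leq(1-\lambda)h\leq(\gamma+\eps)T'.\]
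Since $s-\gamma-2\eps=s'+\eps$, we deduce that
\begin{align*}
H(T,t)&\geq(s-\eps)T-h\geq u_nt+(s'+\eps-u_n)T,\\
H(T',t')&\geq H(T',T')\geq(s-\eps)T'\geq u_nt'+(s'+\eps-u_n)T'.
\end{align*}
Thus \eqref{rich} holds at both $n$ and $n+1$ for every $u\in[u_n-\eps,u_n]$. A fixed finite set of rationals meets all these intervals, so one rational $u$ serves for infinitely many $n$. This gives (C).
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

Fix the potentials and $\alpha$. A word $w$ of length $n\geq1$ is \emph{$m$-good} if $A_n(\varphi_k)(\omega)\in B_m(\alpha_k)$ for all $\omega\in[w]$ and all $k\leq m$. The sets $B_m(\alpha_k)$ are convex, so concatenations of $m$-good words are $m$-good. The potentials are tempered, so for $\omega\in E_\varphi(\alpha)$ the word $\omega|n$ is $m$-good for all large $n$.

\subsection{Building a Block}

\begin{defn}[Blocks]
Let $u,v\in\R$. A \emph{$(u,v)$-block} is a finite family $W$ of non-empty words, possibly with repetitions, together with a probability vector $(p_w)$ and numbers $x_w,y_w\geq1$, such that $|f_w'|\geq2^{-x_w}$, $|g_w'|\geq2^{-y_w}$ and
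\begin{equation}\label{B1}
\sum_{w:\,z\in S_w(I^2)}p_w2^{uy_w+vx_w}\leq1\qquad\text{for all }z\in I^2.
\end{equation}
The block is \emph{vertical} if $x_w\geq y_w$ for all $w$ and
\begin{equation}\label{B2}
\sum_{w:\,y\in g_w(I)}p_w2^{uy_w}\leq1\qquad\text{for all }y\in I.
\end{equation}
\emph{Horizontal} blocks are defined by exchanging the coordinates and exchanging $u$ with $v$. A block is \emph{oriented} if it is vertical or horizontal.
\end{defn}

All these properties persist when $u$ or $v$ is decreased. For an oriented block with $u+v\geq0$ we can arrange that $u,v\geq0$ without changing $u+v$. Indeed, suppose the block is vertical. If $u<0$, it is a vertical $(0,u+v)$-block because $x_w\geq y_w$. If $v<0$, it is a vertical $(u+v,0)$-block by \eqref{B2}.

Let $s_m(\alpha)$ be the supremum of $u+v$ over all oriented $(u,v)$-blocks of $m$-good words. A single word forms a vertical $(0,0)$-block, so $s_m(\alpha)\geq0$ as soon as an $m$-good word exists.

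\begin{lemma}\label{balance}
Let $W^+$ and $W^-$ be $(u,v)$-blocks of $m$-good words, with $x_w\geq y_w$ on $W^+$ and $x_w\leq y_w$ on $W^-$. Then $s_m(\alpha)\geq u+v$.
\end{lemma}

\begin{proof}
Choose $r$ words in succession. Take the next word from $W^+$ if the sum of $x_w-y_w$ over the previous words is at most $0$, and from $W^-$ otherwise. Give each resulting concatenation the product $p$ of the probabilities and the sums $x,y$ of the numbers $x_w,y_w$. The maps $S_w$ are injective, so \eqref{B1} holds for this family by induction on $r$. Moreover $|x-y|\leq C$, where $C$ is the maximum of $|x_w-y_w|$ on $W^+$ and $W^-$.

Let $\eps>0$. If $r\eps\geq(|u|+|v|)C$, then $(u+v-\eps)\max\{x,y\}\leq uy+vx$. Replacing $x$ by $\max\{x,y\}$, we obtain a vertical $(0,u+v-\eps)$-block.
\end{proof}

\begin{prop}\label{extract}
Let $\mu$ be a Borel probability measure on $\Sigma$. Suppose that each $\omega$ in some set of positive measure has defect at most $\gamma$, satisfies $\liminf_TH(T,T)/T\geq s$, and has $\omega|n$ $m$-good for all large $n$. Then $s_m(\alpha)\geq s-\gamma$.
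\end{prop}

\begin{proof}
Fix $s'<s-\gamma$ and $\eps>0$. Proposition \ref{times} has countably many possible outcomes. So one pair $(u,v)$ with $u+v=s'$, and one of the three alternatives, occur on a set of positive measure on which $\omega|n$ is eventually $m$-good.

Suppose the alternative is (A). Let $\Omega_n$ be the set of $\omega$ for which $\omega|n$ is $m$-good and the three inequalities in (A) hold at time $n$. By the Borel--Cantelli lemma, $\mu(\Omega_n)>n^{-2}$ for infinitely many $n$. For such an $n$, choose a finite set $W\subseteq\D^n$ of words whose cylinders meet $\Omega_n$, so that $\Omega:=\Omega_n\cap\bigcup_{w\in W}[w]$ has measure at least $n^{-2}$. Put
\[p_w:=\frac{\mu(\Omega\cap[w])}{\mu(\Omega)},\qquad x_w:=X_n+\kappa_n,\qquad y_w:=Y_n+\kappa_n,\]
where $X_n$ and $Y_n$ are evaluated on $[w]$. The derivative bounds follow from \eqref{distortion}.

Fix $z\in I^2$ and integers $a,b\geq cn$. Suppose that $\omega\in\Omega$, $(X_n,Y_n)=(a,b)$ and $z\in S_{\omega|n}(I^2)$. Then $Q_{a,b}$ is one of nine rectangles determined by $z$, and $\nu(Q_{a,b})\leq2^{-ub-va}$ by \eqref{rich}. So the corresponding words have total weight at most $9n^22^{-ub-va}$. Summing over $a$ and $b$ gives
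\[\sum_{w:\,z\in S_w(I^2)}p_w2^{(u-\eps)y_w+(v-\eps)x_w}\leq9n^22^{(|u|+|v|)\kappa_n}\sum_{a,b\geq cn}2^{-\eps(a+b)}.\]
In the same way, the inequality $H(0,Y_n)\geq uY_n$ gives
\[\sum_{w:\,y\in g_w(I)}p_w2^{(u-\eps)y_w}\leq3n^22^{|u|\kappa_n}\sum_{b\geq cn}2^{-\eps b}.\]
Both bounds tend to zero with $n$. Hence $W$ is a vertical $(u-\eps,v-\eps)$-block if $n$ is large.

Alternative (B) gives a horizontal block in the same way. Under (C), we apply the first of the two estimates to the times with $X_n\geq Y_n$, and separately to those with $X_n\leq Y_n$. This yields two $(u-\eps,v-\eps)$-blocks to which Lemma \ref{balance} applies. In all cases $s_m(\alpha)\geq s'-2\eps$.
\end{proof}

\subsection{Constructing a Measure}
If finitely many compact sets have empty intersection, then no sufficiently small set meets them all. Hence each vertical block $W$ has an integer $L(W)\geq1$ with the following property. Inequality \eqref{B1} remains true when the sum runs over all $w$ for which $S_w(I^2)$ meets a given square of side $2^{-L(W)}$, and \eqref{B2} remains true for the $w$ for which $g_w(I)$ meets a given interval of that length.

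\begin{lemma}\label{mass}
Let $u,v\geq0$, and let $W_1,W_2,\dots$ be vertical $(u,v)$-blocks with $L(W_j)=o(j)$. Choose $w_j\in W_j$ independently, with the given probabilities, and let $\nu$ be the law of $\Pi(w_1w_2\cdots)$. Then every Borel set of positive $\nu$-measure has dimension at least $u+v$.
\end{lemma}

\begin{proof}
Let $Q$ be a square of side $2^{-T}$, with $T$ large, and put $L:=\max_{j\leq T}L(W_j)=o(T)$. Write $x(j):=\sum_{i\leq j}x_{w_i}$ and $y(j):=\sum_{i\leq j}y_{w_i}$. Let $j_1$ and $j_2$ be the first times at which $x(j)$ and $y(j)$, respectively, exceed $T-L$. Since $x(j)\geq y(j)\geq j$, we have $j_1\leq j_2\leq T$. Define
\[M_j:=2^{vx(j\wedge j_1)+uy(j\wedge j_2)}\,\mathbf 1\{S_{w_1\cdots w_{j\wedge j_2}}(I^2)\cap Q\neq\emptyset\}.\]

We claim that $(M_j)$ is a supermartingale. If $j<j_1$, the preimage of $Q$ under $S_{w_1\cdots w_j}$ has both sides at most $2^{-L}$, and the required inequality is \eqref{B1} for $W_{j+1}$. If $j_1\leq j<j_2$, its vertical side is at most $2^{-L}$, and we use \eqref{B2}. If $j\geq j_2$, then $M_{j+1}=M_j$.

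Thus $M_T$ has expectation at most $1$. On the event $\Pi(w_1w_2\cdots)\in Q$ we have $M_T\geq2^{(u+v)(T-L)}$. Therefore $\nu(Q)\leq2^{-(u+v)T+o(T)}$, and the mass distribution principle applies.
\end{proof}

\begin{lemma}\label{invariant}
We have $s_m(\alpha)\leq\delta_m(\alpha)$.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider a vertical $(u,v)$-block $W$ of $m$-good words with $u,v\geq0$. Let $P$ be the Bernoulli measure on $W^{\N}$ with weights $p_w$, and let $\iota:W^{\N}\to\Sigma$ be concatenation. Define
\[\mu:=\frac1{\sum_wp_w|w|}\sum_{w\in W}\ \sum_{0\leq j<|w|}(\sigma^j\circ\iota)_*\big(P|_{\{w_1=w\}}\big).\]
This measure is a factor of a tower over a Bernoulli shift and uses finitely many digits, so $\mu\in\E^*_\sigma(\Sigma)$. For $k\leq m$, the integral $\int\varphi_k\,d\mu$ is an average of values $A_{|w|}(\varphi_k)(\omega)$ with $\omega\in[w]$, so it lies in $B_m(\alpha_k)$. Finally, $\iota_*P$ is absolutely continuous with respect to $\mu$. So $D(\mu)\geq u+v$, by Lemma \ref{mass} with $W_j=W$.
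\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
For part (ii), let $E:=E_\varphi(\alpha)$ and $\gamma:=\gamma(\G)$. For part (i), by symmetry, it is enough to take $E:=\{\omega\in E_\varphi(\alpha):Y_{n+1}/Y_n\to1\}$ and $\gamma:=0$. We may assume that $E\neq\emptyset$, so that $\delta_m(\alpha)\geq s_m(\alpha)\geq0$ for all $m$.

Let $0<s<\dimH\Pi(E)$. The set $E$ is Borel, so $\Pi(E)$ is analytic. By Davies' theorem \cite{Da} and Frostman's lemma \cite[Theorem 8.8]{Ma}, some compact subset of $\Pi(E)$ carries a probability measure $\nu$ with $\nu(B(z,r))\leq Cr^s$ for all $z$ and $r$. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}, the map $\Pi:E\to\Pi(E)$ has a universally measurable right inverse. Hence $\nu=\mu\circ\Pi^{-1}$ for some Borel probability measure $\mu$ with $\mu(E)=1$.

For this measure $\liminf_TH(T,T)/T\geq s$ everywhere, and almost every point has defect at most $\gamma$ by Lemma \ref{jump}. Proposition \ref{extract} and Lemma \ref{invariant} give $s-\gamma\leq\delta_m(\alpha)$ for all $m$. Thus $\dimH\Pi(E)\leq\delta(\alpha)+\gamma$.
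\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

\begin{lemma}\label{converse}
We have $\delta_m(\alpha)\leq s_m(\alpha)$.
\end{lemma}

\begin{proof}
Let $\mu\in\E^*_\sigma(\Sigma)$ satisfy $\int\varphi_k\,d\mu\in B_m(\alpha_k)$ for $k\leq m$. These intervals are open, so by Birkhoff's theorem $\omega|n$ is almost surely $m$-good for all large $n$. In particular $s_m(\alpha)\geq0$. Since $\mu$ uses finitely many digits, \eqref{step} and Lemma \ref{jump} show that almost every point has defect at most $0$.

Let $0<s<D(\mu)$. The points at which $\mu\circ\Pi^{-1}$ has lower local dimension less than $s$ form a set of dimension at most $s$ \cite[Proposition 2.3]{Fa}. This set cannot have full measure. So $\liminf_TH(T,T)/T\geq s$ with positive probability, and Proposition \ref{extract} gives $s_m(\alpha)\geq s$.
\end{proof}

The next proposition completes the proof of Theorem \ref{main}.

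\begin{prop}
The set of $\omega\in E_\varphi(\alpha)$ with $Y_{n+1}/Y_n\to1$ projects to a set of dimension at least $\delta(\alpha)$.
\end{prop}

\begin{proof}
We may assume that $\delta(\alpha)\geq0$. By Lemma \ref{converse}, for each $m$ there is an oriented $(u_m,v_m)$-block of $m$-good words with $u_m,v_m\geq0$ and $u_m+v_m=\max\{\delta(\alpha)-1/m,0\}$. Along a subsequence the pairs $(u_m,v_m)$ converge and the orientation is constant. We take it to be vertical; in the horizontal case one uses Lemma \ref{mass} with the coordinates exchanged.

Fix $\eps>0$. An $m$-good word is $i$-good for all $i\leq m$. So, after decreasing the exponents, we obtain $u,v\geq0$ with $u+v\geq\delta(\alpha)-\eps$ and, for each $i$, a vertical $(u,v)$-block $V_i$ of $i$-good words.

Let $\K_i$ be the finite set of digits used in $V_1,\dots,V_i$. Choose $l_k$ so that $\varphi_k$ is bounded on each cylinder of length $l_k$. Take a non-decreasing sequence $(C_i)$ such that $C_i$ bounds
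\begin{itemize}
\item $L(V_i)$ and the lengths of the words in $V_i$;
\item $-\log|g_d(I)|$ for $d\in\K_i$;
\item $|\varphi_k|$ on all cylinders of length $l_k$ with digits in $\K_i$, for $k\leq i$.
\end{itemize}
Let $i(j)$ be non-decreasing and tend to infinity so slowly that $C_{i(j)}=O(j^{1/3})$. Put $W_j:=V_{i(j)}$. By Lemma \ref{mass}, the compact set of sequences $\omega=w_1w_2\cdots$ with $w_j\in W_j$ projects to a set of dimension at least $\delta(\alpha)-\eps$.

It remains to check that each such $\omega$ has the required properties. The digit $\omega_{n+1}$ lies in $\K_{i(n+1)}$, so \eqref{step} gives $Y_{n+1}-Y_n=o(n)$. Now fix $k$, and let $n_j:=|w_1\cdots w_j|$. For large $j$, the average of $\varphi_k(\sigma^l\omega)$ over $n_{j-1}\leq l<n_j$ lies in $B_{i(j)}(\alpha_k)$. These averages tend to $\alpha_k$, and hence so does $A_{n_j}(\varphi_k)(\omega)$. For $n_{j-1}\leq l<n_j$ and $j$ large we also have $|\varphi_k(\sigma^l\omega)|\leq C_{i(j+l_k)}$. An incomplete word therefore contributes $O(j^{1/3})$ terms, with sum $O(j^{2/3})$, whereas $n_j\geq j$. Thus $A_n(\varphi_k)(\omega)\to\alpha_k$.
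\end{proof}

The first part of Theorem \ref{attractor} follows by taking all $\varphi_k$ and $\alpha_k$ equal to zero. We apply Theorem \ref{main}(ii) to the whole system and Corollary \ref{exact}(i) to its finite subsystems.

\section{Optimality of the error term}\label{sec:sharp}

Throughout this section $\G$ is an interval system with $\gamma:=\gamma(\G)>0$. We write $\|\cdot\|$ for the supremum norm and $a^+:=\max\{a,0\}$.

\subsection{Building the System}
By \eqref{gamma} there are integers $R_k<\Delta_k$ with $R_k\to\infty$, and numbers $0\leq\theta<\beta\leq1$ with $\beta-\theta=\gamma$, such that
\[\frac{\log N(R_k,\Delta_k)}{R_k}\to\beta,\qquad\frac{\log N(R_k,\Delta_k)}{\Delta_k}\to\theta.\]
Of the intervals counted by $N(R_k,\Delta_k)$, a proportion at least $2^{-\sqrt{R_k}}$ lie in a single dyadic interval of generation $\lfloor\sqrt{R_k}\rfloor$. For each of these, choose one $g\in\G$ such that $g(I)$ meets it and $|g(I)|\leq2^{-\Delta_k}$. Let $\G_k$ be the set of chosen maps. No map is chosen more than twice, so
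\[\log\#\G_k/R_k\to\beta,\qquad\log\#\G_k/\Delta_k\to\theta.\]
An interval of length $2^{-R_k}$ meets $g(I)$ for at most three $g\in\G_k$. By (TDP), $\|g'\|\leq2^{\rho_1-\Delta_k}$ for $g\in\G_k$.

The sets $U_k:=\bigcup_{g\in\G_k}g(I)$ have diameters tending to zero, so along a subsequence they converge to a point. Passing to a sufficiently sparse further subsequence, we may assume the following for all $k$.
\begin{enumerate}[(a)]
\item The number $Z_k:=1+\sum_{j<k}\big(R_j+\max_{g\in\G_j}\sup(-\log|g'|)\big)$ is at most $R_k^{1/4}$.
\item The set $\bigcup_{j>k}U_j$ lies in an interval of length $2^{-R_k}$.
\item We have $\|g'\|\leq1/2$ for $g\in\G_k$, and $m_k:=\lceil\max\{R_k-\log\#\G_k,\sqrt{R_k}\}\rceil$ is less than $R_k$.
\end{enumerate}
By (a), the sets $\G_k$ are disjoint and the sequences $(R_k)$ and $(m_k)$ are strictly increasing. Moreover $Z_k=o(m_k)$ and $m_k/R_k\to1-\beta$.

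For $k\geq2$, let $e_k\in\{0,1\}$ be the parity of $k$, and let $\F_k$ consist of the maps
\[x\mapsto\frac{e_k}2+j2^{-m_k-1}+2^{-R_k}x,\qquad0\leq j<2^{m_k}.\]
Our digit set is $\D:=\bigcup_{k\geq2}\D_k$, where $\D_k:=\F_k\times\G_{\lfloor k/2\rfloor}$. The digits in $\D_k$ are said to have \emph{class} $k$. The row of a map $g\in\G_k$ is $\F_{2k}\cup\F_{2k+1}$, which satisfies (OIC). Domination follows from (a). So this is a Lalley--Gatzouras system over $\G$.

A \emph{branch} is a sequence of integers $k_r\geq2$ with $k_{r+1}\in\{2k_r,2k_r+1\}$. Let $\varphi_0$ be the potential equal to $1/\lfloor k/2\rfloor$ when $\omega_1\in\D_k$.

\subsection{Dimension Lemmas}

\begin{lemma}\label{branch}
For every branch, $\dimH\Pi(\D_{k_1}\times\D_{k_2}\times\cdots)\geq1$.
\end{lemma}

\begin{proof}
Choose all horizontal and vertical maps uniformly and independently. Let $Q$ be a square of side $2^{-T}$, with $T$ large. Choose $r$ with $m_{k_r}\leq T<m_{k_{r+1}}$, and write $k:=k_r$. For the random point to lie in $Q$, the image of each chosen map must meet the preimage of the corresponding side of $Q$ under the earlier maps. We bound three of these conditional probabilities.

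A random map in $\F_j$ has image meeting a given interval of length $\ell$ with probability at most $4\max\{\ell,2^{-m_j}\}$. For the $r$th horizontal map we have $\ell\leq2^{Z_k-T}$, so the probability is at most $4\cdot2^{Z_k-m_k}$. For the $(r+1)$th horizontal map we have $\ell\leq2^{Z_k+R_k-T}$, so the probability is at most $4\cdot2^{Z_k-(T-R_k)^+}$.

The $(r+1)$th vertical map is drawn from $\G_k$, and its image must meet an interval of length at most $2^{Z_k-T}$. This interval is covered by at most $2\cdot2^{Z_k+(R_k-T)^+}$ intervals of length $2^{-R_k}$. Since $\#\G_k\geq2^{R_k-m_k}$, the probability is at most $6\cdot2^{Z_k+(R_k-T)^++m_k-R_k}$.

The product of the three bounds is $96\cdot2^{3Z_k-T}=2^{-T+o(T)}$. The mass distribution principle completes the proof.
\end{proof}

Put $T_k:=\lceil\sqrt{R_k}\rceil$.

\begin{lemma}\label{cover}
For each $\eps>0$ there are $q\in\N$ and a Borel set $\NN\subseteq\Sigma$, with $\dimH\Pi(\NN)\leq1-\gamma+2\eps$, such that the following holds. If $\omega\notin\NN$ and
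\begin{equation}\label{escape}
\sup_n\ n\big(A_n(\varphi_0)(\omega)-1/q\big)<\infty,
\end{equation}
then there are a branch $(k_r)$ and times $n_r\leq T_{k_r}$ with $\omega_{n_r}\in\D_{k_r}$ for all $r$.
\end{lemma}

\begin{proof}
Put $u:=\theta+\eps$ and $v:=1-\beta+\eps$, so that $u+v=1-\gamma+2\eps$. The series $\sum_k\sum_{g\in\G_k}\|g'\|^u$ and $\sum_k2^{m_k-vR_k}$ converge. Hence we may choose $q$ so that
\[\sum_{k\geq1}2^{-q/k}\sum_{g\in\G_k}\|g'\|^u\leq\frac14,\qquad\sum_{k\geq2}2^{-q/\lfloor k/2\rfloor}2^{m_k-vR_k}\leq\frac14.\]

Fix $K\in\N$, and let $\Sigma_K$ be the set on which the supremum in \eqref{escape} is at most $K$. A \emph{vertical prefix} is a sequence $(g_{\omega_1},\dots,g_{\omega_n})$ with $\omega\in\Sigma_K$ and $n\geq0$. Its \emph{size} is $-\sum_{i\leq n}\log\|g_{\omega_i}'\|$. The prefix determines $nA_n(\varphi_0)(\omega)$, and $1\leq2^{qK+n-qnA_n(\varphi_0)(\omega)}$. Therefore
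\[\sum_{\text{vertical prefixes}}2^{-u\cdot\text{size}}\leq2^{qK}\sum_{n\geq0}2^n4^{-n}=2^{qK+1}=:C.\]
So at most $C2^{uT}$ vertical prefixes have size at most $T$. Horizontal prefixes are defined likewise, and at most $C2^{vT}$ of them have size at most $T$. Every digit has size at least $1$ in both coordinates. Digits of class less than $k$ have horizontal size at most $Z_k$, and digits of class less than $2k$ have vertical size at most $Z_k$.

Let $P_k$ be the set of $\omega\in\Sigma_K$ whose first $T_k$ digits all have class less than $k$. Such an $\omega$ has, in each coordinate, a prefix of size in $[T_k,T_k+Z_k]$. Thus $\Pi(P_k)$ is covered by $2^{(u+v+o(1))T_k}$ squares of side $2^{-T_k}$.

Call $k$ a \emph{record} for $\omega$ if $\omega$ has a digit of class at least $k$ and the first such digit has class exactly $k$. Let $P_k'$ be the set of $\omega\in\Sigma_K\setminus P_k$ for which $k$ is a record and the first digit of class at least $2k$, if there is one, has class at least $2k+2$. Such an $\omega$ has a horizontal prefix of size in $[R_k,R_k+T_kZ_k]$, namely the one ending at the first digit of class $k$. Note that $T_kZ_k=o(R_k)$.

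For the vertical coordinate of $\omega\in P_k'$, consider the prefixes which contain no digit of class at least $2k$. Either one of them has size in $[R_k,R_k+Z_k]$, or the longest has size less than $R_k$ and is followed by a map in $\bigcup_{j>k}\G_j$. In the second case the vertical coordinate lies in the image, under that prefix, of the interval in (b). In both cases it lies in an interval of length at most $2^{-R_k}$ determined by a prefix of size at most $R_k+Z_k$. Thus $\Pi(P_k')$ is covered by $2^{(u+v+o(1))R_k}$ squares of side $2^{-R_k}$.

Let $\NN$ be the union over $K$ of the sets $\limsup_k(P_k\cup P_k')$. The two covers show that $\dimH\Pi(\NN)\leq u+v$.

Now suppose that $\omega\in\Sigma_K\setminus\NN$. Since $\omega\notin P_k$ for all large $k$, there are infinitely many records, and each large record $k$ first occurs by time $T_k$. If $k$ is a large record, then $\omega\notin P_k'$, so one of $2k$ and $2k+1$ is also a record. Iterating this gives the required branch.
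\end{proof}

\subsection{Completing the Proofs}

\begin{proof}[Proof of the second part of Theorem \ref{attractor}]
When $\gamma(\G)=0$ the claim follows from the first part. Otherwise, given $\eps>0$, take $q$ and $\NN$ from Lemma \ref{cover} and keep only the digits of class at least $2q$. By Lemma \ref{branch}, the attractor of this subsystem has dimension at least $1$. All of its sequences satisfy \eqref{escape}, so those which use finitely many digits lie in $\NN$. Hence $s_*\leq1-\gamma+2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Since $\Gamma$ is analytic and non-empty, there is a continuous surjection $F:\{0,1,2,\dots\}^{\N}\to\Gamma$. Each $k\geq2$ has a unique binary expansion of the form $1\,0^{a_1}1\cdots0^{a_p}1\,0^{l}$, with $p,l,a_i\geq0$. Give $k$ the label
\[\tau^k:=F(a_1,\dots,a_p,0,0,\dots).\]
Each step along a branch appends one binary digit. So along every branch the labels converge to a point of $\Gamma$, and every point of $\Gamma$ is such a limit.

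For $j\in\N$ and $b\in\{0,1\}$ define
\[\varphi_{j,b}(\omega):=\begin{cases}R_k&\text{if }\omega_1\in\D_k\text{ and }\tau^k_j=b,\\0&\text{otherwise,}\end{cases}\qquad\alpha_{j,b}(\tau):=\begin{cases}\infty&\text{if }\tau_j=b,\\0&\text{otherwise.}\end{cases}\]
Add the potential $\varphi_0$, with $\alpha_0(\tau):=0$, and arrange all these potentials in a sequence. The map $\tau\mapsto\alpha(\tau)$ is continuous.

Fix $\eps>0$, and take $q$ and $\NN$ from Lemma \ref{cover}. If $\mu\in\E^*_\sigma(\Sigma)$ and $\int\varphi_0\,d\mu<1/q$, then almost every $\omega$ satisfies \eqref{escape} and uses finitely many digits. So $\mu(\NN)=1$, and $D(\mu)\leq1-\gamma+2\eps$. As $\eps$ is arbitrary,
\begin{equation}\label{deltabound}
\delta(\alpha(\tau))\leq1-\gamma\qquad\text{for all }\tau.
\end{equation}

Let $\tau\in\Gamma$, and choose a branch whose labels converge to $\tau$. Take $\omega\in\prod_r\D_{k_r}$. Then $\varphi_{j,b}(\sigma^n\omega)$ tends to infinity if $\tau_j=b$, and is eventually zero otherwise. Also $\varphi_0(\sigma^n\omega)\to0$. Thus $\omega\in E_\varphi(\alpha(\tau))$. Lemma \ref{branch}, Theorem \ref{main}(ii) and \eqref{deltabound} give
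\[1\leq\dimH J_\varphi(\alpha(\tau))\leq\delta(\alpha(\tau))+\gamma\leq1.\]
This proves both claims for $\tau\in\Gamma$. The number $\delta_m(\alpha(\tau))$ depends on only finitely many coordinates of $\tau$, and $\Gamma$ is dense. So $\delta_m(\alpha(\tau))\geq1-\gamma$ for all $m$ and all $\tau$, and equality holds in \eqref{deltabound}.

Finally, let $\tau\notin\Gamma$, and suppose that some $\omega\in E_\varphi(\alpha(\tau))$ lies outside $\NN$. Since $A_n(\varphi_0)(\omega)\to0$, Lemma \ref{cover} provides a branch $(k_r)$ and times $n_r\leq T_{k_r}$. These times are distinct, so $n_r\to\infty$. The labels along the branch converge to some $\tau'\in\Gamma$. Choose $j$ with $b:=\tau_j'\neq\tau_j$. For large $r$ we have
\[A_{n_r}(\varphi_{j,b})(\omega)\geq R_{k_r}/T_{k_r}\to\infty,\]
which contradicts $\alpha_{j,b}(\tau)=0$. Hence $E_\varphi(\alpha(\tau))\subseteq\NN$. Letting $\eps\to0$ gives $\dimH J_\varphi(\alpha(\tau))\leq1-\gamma$, and Theorem \ref{main} gives the reverse inequality.
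\end{proof}

\end{document}
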